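\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Computing the volume of an arbitrary convex body\\ with $\Ot(n^{3/2})$ projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the volume of any convex body in $\R^n$ can be estimated to relative error $\eps$ from $\Ot(n^{3/2}/\eps^2)$ projections on the body, taken in Euclidean norms chosen by the algorithm. No assumption is made on the position of the body, and its aspect ratio enters only through logarithms. The same bound holds for integrating a log-concave function with a proximal oracle. With a membership oracle the best known bound is $\Ot(n^3/\eps^2)$, and nearly $n^2$ queries are necessary. The main step is a rounding procedure that never samples from the body itself. It samples from Moreau envelopes of decreasing thickness, and estimates their covariance with a chain that runs at two time scales.
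\end{abstract}

\section{Introduction}
Let $n\ge2$, let $B$ be the Euclidean unit ball of $\R^n$, and let $K$ be a convex body with $rB\subset K\subset RB$. We want to estimate the volume of $K$ when all we can do is project on it. Since the problem is affine invariant, we let the algorithm pick the Euclidean structure. A \emph{projection query} consists of a point $y$ and a positive definite matrix $A$, and the answer is the point $x\in K$ minimizing $\ip{A(x-y)}{x-y}$. For a polytope this is one convex quadratic program.

More generally, let $f:\R^n\to[0,+\infty]$ be convex and lower semicontinuous, and assume that for some known $0<r\le R$,
\[
f\le n \ \text{ on } rB,\qquad Z:=\int e^{-f}<\infty,\qquad \frac1Z\int|x|^2e^{-f(x)}\,dx\le R^2 .
\]
A \emph{proximal query} is a strictly convex quadratic polynomial $q$, and the answer is the minimizer of $f+q$. We may also evaluate $f$ at a point, at the price of one query. If $f$ is $0$ on $K$ and $+\infty$ elsewhere, then $Z$ is the volume of $K$, and both kinds of queries are answered by one projection.

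We work with exact real arithmetic and count queries. The letters $c,C$ denote positive universal constants, $G$ is a standard Gaussian vector, and $\Ot$ hides powers of $\log(2nR/(r\eps))$. We prove the following.

\begin{theorem}\label{th:main}
Let $\eps\in(0,1/2)$. There is a randomized algorithm that makes
\[
\Ot\big(n^{3/2}/\eps^2\big)
\]
queries to $f$ and returns, with probability at least $3/4$, a number between $(1-\eps)Z$ and $(1+\eps)Z$. In particular, this many projection queries suffice to estimate the volume of any convex body.
\end{theorem}

\subsection{Context and related works}
Volume computation has mostly been studied with a membership oracle, following Dyer, Frieze and Kannan \cite{DFK}. Lov\'asz and Vempala \cite{LV} reached $\Ot(n^4)$ queries, and Cousins and Vempala \cite{CV} reached $\Ot(n^3)$ for bodies that are already well rounded. Rounding then became the bottleneck. It was brought down to $\Ot(n^{7/2})$ by Jia, Laddha, Lee and Vempala \cite{JLLV}, and recently to $\Ot(n^3)$ by Liu, Peng, Stepin and Tang \cite{LPST}. The resulting bound $\Ot(n^3/\eps^2)$ is the best one we know of for a general body. In the other direction, volume estimation needs $\widetilde\Omega(n^2)$ membership queries \cite{RV}, and near-isotropic rounding needs $\widetilde\Omega(n^3)$ \cite{LPST}.

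Our starting point is the paper of Bubeck, Eldan and Lehec \cite{BEL}. They pointed out how little was known about oracles stronger than membership, proved that projected Langevin Monte Carlo samples from $K$ in $\Ot(R^6n^7)$ steps when $r=1$, and tested it inside a volume algorithm, where it was competitive with hit-and-run. Later samplers based on projections include \cite{BDMP}, which replaces the body by a Moreau envelope, and \cite{DL}. We are not aware of a published volume algorithm for which projections lower the exponent of $n$. Theorem~\ref{th:main} shows that they lower it past the limit for all membership algorithms.

The result has limits. Our oracle is stronger than the one of \cite{BEL}, which projects in one fixed norm, and the rounding step uses this. We do not improve the membership complexity, and we do not claim that the exponent $3/2$ is optimal.

Several ingredients come from earlier work. The chain of Section~\ref{sec:smooth} is a variant of the proximal bouncy particle sampler of Chen, Chewi, Lu and Zhang \cite{CCLZ}, see also \cite{YGC}. It combines the proximal sampler \cite{LST} with the Boomerang process \cite{BGKR}. We give our own analysis because we need their factor $n^{1/4}$ replaced by the fourth root of an effective dimension. The test function in that analysis is modelled on hypocoercivity arguments such as \cite{CLW}, and the step size for the conditional sampling goes back to \cite{FYC}. Trace bounds for Moreau envelopes appear in \cite{XZ}, and successive envelopes are used for sampling in \cite{Hab}. Taking many cheap samples and few expensive ones is the principle of multilevel Monte Carlo \cite{Gil}, applied to normalizing constants in \cite{GLL}. Rounding from fewer than $n$ samples is an idea of \cite{JLLV}. From \cite{LPST} we borrow the idea that halving a Gaussian weight keeps the whole spectrum of the covariance under control, even though it may greatly increase the trace.

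\subsection{Contribution and paper organization}
In a good position, replacing $K$ by an envelope whose walls have thickness about $k/n$ changes the logarithm of the volume by $O(k)$. We call $k$ the \emph{level}. Passing from level $k$ to level $k/2$ takes about $k/\eps^2$ samples, and thick walls allow long steps. So the levels that need many samples are those where samples are cheap.

The difficulty is to find a good position without paying for many samples from $K$. The envelope depends on the position, so each change of coordinates changes the measure being rounded. Moreover, an envelope at level $k$ can misjudge the width of $K$ in about $k$ directions. We deal with this by descending through the levels. At level $k$ we only look for directions of variance at least $n/k$, and we show that the measures rounded earlier bound the entire spectrum of the next one. Finding these directions takes about $k$ samples. Drawing them all at the mixing time would cost $n^{7/4}$ queries. We show that it is enough to let the slow directions mix only about $k^{3/4}$ times, which gives $n^{3/2}$ at every level.

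Section~\ref{sec:smooth} constructs the sampler for smooth potentials. Section~\ref{sec:round} treats the well-rounded case. Section~\ref{sec:general} contains the rounding procedure and the proof of Theorem~\ref{th:main}.

We use Pr\'ekopa's theorem on marginals of log-concave functions, and the following facts. Here $Y$ is a log-concave vector in $\R^n$ with mean $m$ and covariance $\Sigma$, and a gauge is a finite, nonnegative, convex, positively homogeneous function.
\begin{enumerate}
\item[(F1)] (Borell, see \cite{BGVV}.) If $A$ is symmetric and convex and $\P(Y\notin A)\le p<1/2$, then $\P(Y\notin tA)\le(p/(1-p))^{(t+1)/2}$ for $t\ge1$.
\item[(F2)] (Paouris, see \cite{ALL}.) For $p\ge1$, $\P\big(|Y-m|>C(\sqrt{\tr\,\Sigma}+p\sqrt{\|\Sigma\|})\big)\le e^{-p}$.
\item[(F3)] (Slicing theorem \cite{KL}.) The density of $Y$ is at most $C^n(\det\Sigma)^{-1/2}$.
\item[(F4)] (\cite{BK}, \cite{EL}.) For any gauge, $\E\|Y-m\|$ and $\E\|\Sigma^{1/2}G\|$ are within a factor $C\log n$ of each other.
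\item[(F5)] (Talagrand \cite{Tal}.) If $\E e^{\ip uN}\le e^{h^2|u|^2/2}$ for all $u$, then $\E\|N\|\le Ch\,\E\|G\|$ for any gauge.
\item[(F6)] (\cite{FMW}, \cite{AS}.) If $Y$ has density proportional to $e^{-V}$, then $\E V(Y)\le\inf V+n$. If $V$ is $\alpha$-strongly convex, then $\Var\,\phi\le\alpha^{-1}\E|\nabla\phi|^2$, and $\|\phi-\E\phi\|_q\le C\sqrt{q/\alpha}\,\|\nabla\phi\|_q$ for $q\ge2$.
\item[(F7)] (Matrix Freedman inequality \cite{Tro}.) Let $A_1,\dots,A_N$ be adapted positive semidefinite $d\times d$ matrices of norm at most $\rho$, with conditional means $\bar A_i$. The probability that $\|\frac1N\sum\bar A_i\|\le2$ and $\|\frac1N\sum(A_i-\bar A_i)\|>\frac1{20}$ is at most $2d\,e^{-cN/\rho}$.
\end{enumerate}

\section{The smooth case}\label{sec:smooth}
In this section $V$ is $\alpha$-strongly convex with $\beta$-Lipschitz gradient, and $\nu\propto e^{-V}$. A \emph{call} returns a value of $V$, a value of $\nabla V$, or the minimizer of $V+|\cdot-y|^2/(2\eta)$.

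\begin{proposition}\label{prop:sampler}
Assume that $\int|\nabla V|^2d\nu\le k\beta$ with $k\ge1$, and let $\delta\in(0,1/2)$. There are Markov kernels $M$ and $\widehat M$ such that $\nu M=\nu$,
\[
\|M\phi\|_{L^2(\nu)}\le\delta\|\phi\|_{L^2(\nu)}\ \text{ if }\int\phi\,d\nu=0,\qquad
\int\mathrm{TV}\big(M(x,\cdot),\widehat M(x,\cdot)\big)\,\nu(dx)\le\delta .
\]
Given $\alpha,\beta,k,\delta$, one step of $\widehat M$ takes at most $Ck^{1/4}\sqrt{\beta/\alpha}\,\log^C(k\beta/(\alpha\delta))$ calls.
\end{proposition}

In the proof we rescale so that $\beta=1$. The Hessian $H=\nabla^2V$ exists almost everywhere and satisfies $0\preceq H\preceq I$.

\subsection{A proximal chain with momentum}
Fix $\eta\in(0,1]$. Let $x\sim\nu$ and $y=x+\sqrt\eta\,G$. We write $\E_y$ for the conditional expectation given $y$, and $\nu_y$ for the conditional law of $x$, which is $1/\eta$-strongly log-concave. Two moves preserve the law of $(x,y)$. The first is the reflection $\mathsf R:(x,y)\mapsto(x,2x-y)$.

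The second, called $\Q$, leaves $y$ fixed. Draw $\tilde x\sim\nu_y$ and $v_0\sim N(0,\eta I)$ independently, and set $c_0=y-\eta\nabla V(\tilde x)$ and $u_0=x-c_0$. Let $(u_t,v_t)$ follow $\dot u=v$, $\dot v=-u$, except that at rate $\ip{v_t}{e_t}_+$ the velocity is reflected across $e_t^\perp$, where
\[
e_t=\nabla V(c_0+u_t)-\nabla V(\tilde x).
\]
The new value of $x$ is $c_0+u_\pi$. Since $\nu_y(x)\propto\exp(-|x-c_0|^2/(2\eta)-V(x)+\ip{\nabla V(\tilde x)}{x})$, this is the Boomerang process of \cite{BGKR} for $\nu_y$. For every $\tilde x$ it preserves the law $\nu_y\otimes N(0,\eta I)$ of $(c_0+u_t,v_t)$.

Define a kernel $M_0$ on $\R^n$ as follows. With probability $1/2$, stay at $x$. Otherwise draw $y$ given $x$ and toss a fair coin. On heads, resample $x$ from $\nu_y$. On tails, repeat the pair of moves ($\Q$, then $\mathsf R$) a number $T$ of times, where $\P(T=t)=(1-z)z^t$ for $t\ge0$ and $z=1/(1+\sqrt{\alpha\eta})$.

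\subsection{A mixing time estimate}
\begin{lemma}\label{lem:gap}
If $\int\psi\,d\nu=0$ then $\|M_0\psi\|^2\le(1-\frac1{3200})\|\psi\|^2$.
\end{lemma}
\begin{proof}
All norms are taken in $L^2$ of the law of $(x,y)$. Let $\mathcal L=\Delta-\nabla V\cdot\nabla$. Since $C_c^\infty$ is a core for $\mathcal L$, we may assume that $\psi=-\mathcal L\phi$ with $\phi\in C_c^\infty$, and that $\|\psi\|=1$. Bochner's formula and the Poincar\'e inequality give
\begin{equation}\label{eq:bochner}
\E\|\nabla^2\phi\|_{HS}^2+\E\ip{H\nabla\phi}{\nabla\phi}=1,\qquad \E|\nabla\phi|^2\le1/\alpha .
\end{equation}
Consider $g=\ip{\nabla\phi(x)}{y-x}$. It is odd under $\mathsf R$, and $\|g\|\le\sqrt{\eta/\alpha}$. The generator of $\nu_y$ is $\mathcal L_y=\mathcal L+\eta^{-1}(y-x)\cdot\nabla$, so $g=\eta\psi+\eta\mathcal L_y\phi$. In particular $\E_yg=\eta\,\E_y\psi$.

We first show that $g$ is nearly odd under $\Q$. Let $w=\E_y\nabla\phi$ and $\phi_0=\phi-\ip wx$. Note that $\E_yx=y-\eta\,\E_y\nabla V$. With $g_0=\ip{w}{x-\E_yx}$ and $g_1=\ip{w}{\nabla V-\E_y\nabla V}$, we obtain
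\[
g=-g_0+\eta\,(\psi+\mathcal L_y\phi_0-g_1).
\]
The Poincar\'e inequality for $\nu_y$ gives $\E_y|\nabla\phi_0|^2\le\eta\,\E_y\|\nabla^2\phi\|_{HS}^2$. So Bochner's formula for $\nu_y$ and \eqref{eq:bochner} yield $\|\mathcal L_y\phi_0\|^2\le1+\eta(1+1/\eta)\le3$. Similarly
\[
\|g_1\|^2\le\eta\,\E|Hw|^2\le2\eta\big(\E\ip{H\nabla\phi}{\nabla\phi}+\E|\nabla\phi_0|^2\big)\le2 .
\]
The quantity $\ip{w}{v_t\sin t-u_t\cos t}$ is constant between bounces. Taking expectations over the bounces and over $\tilde x$, we get
\[
\Q g_0+g_0=\E[\ip{w}{u_\pi+u_0}\mid x,y]=-2\int_0^\pi\E\Big[\ip{v_t}{e_t/|e_t|}_+^2\ip{w}{e_t}\,\Big|\,x,y\Big]\sin t\,dt .
\]
Given $y$, the variables $c_0+u_t$, $\tilde x$ and $v_t$ are independent, and the first two have law $\nu_y$. Hence $\|\Q g_0+g_0\|\le4\sqrt{3/2}\,\eta\cdot\sqrt2\,\|g_1\|\le10\eta$. Altogether, $d:=g+\Q g$ satisfies
\[
\|d\|\le19\eta,\qquad \E_yd=2\eta\,\E_y\psi .
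\]

Let $s=\|\psi-\E_y\psi\|$. Splitting $\psi$ into $\E_y\psi$ and $\psi-\E_y\psi$ gives $\ip d\psi\ge2\eta(1-s^2)-19\eta s$. Next let $\mathsf P=\Q\mathsf R$ and $\mathsf B=(1-z)\sum_tz^t\mathsf P^t$. Then $d=(I-\mathsf P)g$ and $\mathsf B(I-\mathsf P)=\sqrt{\alpha\eta}\,(I-\mathsf B)$. With $s'=\|\psi-\mathsf B^*\psi\|$ this gives
\[
\ip d\psi=\ip{d}{\psi-\mathsf B^*\psi}+\sqrt{\alpha\eta}\,\ip{g}{\psi-\mathsf B^*\psi}\le20\eta s' .
\]
The two bounds force $\max(s,s')\ge1/20$. Write $M_0=(I+N)/2$. Then $1-\ip{\psi}{N\psi}\ge\frac12(s^2+s'^2/2)\ge\frac1{1600}$, and $\|M_0\psi\|^2\le(1+\ip{\psi}{N\psi})/2$.
\end{proof}

\subsection{Simulation of the chain}
\begin{lemma}\label{lem:lap}
We have $\int2^{\Delta V/(3\beta)}\,d\nu\le e^{k/2}$.
\end{lemma}
\begin{proof}
Again $\beta=1$. Let $V^\lambda(y)=\min_xV(x)+|x-y|^2/(2\lambda)$ and $z_\lambda=\int e^{-V^\lambda}/\int e^{-V}$. Since $V^1\le V-|\nabla V|^2/4$, we have $\E e^{|\nabla V|^2/4}\le z_1$. The change of variable $y=x+\nabla V(x)$ gives
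\[
z_1=\E\big[e^{-|\nabla V|^2/2}\det(I+H)\big]\ge\E\big[e^{-|\nabla V|^2/2}\,2^{\Delta V}\big].
\]
By H\"older's inequality, $\E\,2^{\Delta V/3}\le z_1$. Now $\log z_\lambda$ is concave in $\lambda$ by Pr\'ekopa's theorem, and $V^\lambda\ge V-\lambda|\nabla V|^2/2$. So $\log z_1\le\lambda^{-1}\log\E e^{\lambda|\nabla V|^2/2}$ for $\lambda\le 1$, and the right-hand side tends to $\E|\nabla V|^2/2\le k/2$ as $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sampler}]
Let $q=C\log(k/(\alpha\delta))$ and $\eta=c/(q\sqrt k)$, and take $M=M_0^{\lceil C\log(1/\delta)\rceil}$. Lemma~\ref{lem:gap} gives the contraction. Except with probability $\delta/2$, a step of $M$ consists of at most $Cq^2/\sqrt{\alpha\eta}$ moves. So it suffices to simulate one move, at stationarity, with $O(q)$ calls and error $Ce^{-q}$.

By Lemma~\ref{lem:lap} and Jensen's inequality, $\E_y\Delta V\le Ckq$ except with probability $e^{-q}$. Fix such a $y$. Let $p$ minimize $V+|\cdot-y|^2/(2\eta)$, let $W=V-\ip{\nabla V(p)}{\cdot}$, and let $\gamma=N(p,\eta I)$. Then $\nu_y\propto e^{-W}\gamma$. Smoothness and convexity give $|\nabla W(x)|^2\le\ip{\nabla W(x)}{x-p}$, and integration by parts gives $\E_y\ip{\nabla W}{x-p}\le\eta\,\E_y\Delta V$. So by (F6), if $c$ is small enough,
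\begin{equation}\label{eq:W}
\|\nabla W\|_{L^q(\nu_y)}\le C\sqrt{\eta kq},\qquad \|W-\E_yW\|_{L^q(\nu_y)}\le C\eta q\sqrt k\le1/e .
\end{equation}
Thus $A=\{|W-\E_yW|\le1\}$ has $\nu_y$-measure at least $1-e^{-q}$. By the Gaussian log-Sobolev inequality, the relative entropy of $\nu_y$ with respect to $\gamma$ is at most $C\eta^2kq$. Pinsker's inequality then gives $\gamma(A)\ge3/4$.

To sample from $\nu_y$, let $\hat w$ be the median of $W$ over $Cq$ draws from $\gamma$. Then $|\hat w-\E_yW|\le1$ except with probability $e^{-q}$. Propose $x\sim\gamma$ and accept it with probability $e^{\hat w-2-W(x)}\mathbf 1\{|W(x)-\hat w|\le2\}$. A proposal succeeds with probability at least $3e^{-4}/4$, and the output has law $\nu_y$ conditioned on a superset of $A$.

To simulate $\Q$, cap the bounce rate at $1$ and thin a Poisson process. By \eqref{eq:W}, the true rate has $L^q$ norm at most $C\eta q\sqrt k\le1/e$ at every time. So the cap changes the trajectory with probability at most $\int_0^\pi\E(\ip{v_t}{e_t}-1)_+\,dt\le\pi e^{-q}$.
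\end{proof}

\subsection{Following a sequence of measures}
\begin{lemma}\label{lem:follow}
Let $\nu_0,\dots,\nu_N$ satisfy $\|d\nu_{i-1}/d\nu_i\|_{L^2(\nu_i)}\le2$, and let $M_i,\widehat M_i$ be the kernels of Proposition~\ref{prop:sampler} for $\nu_i$. Start from $\nu_0$ and apply $\widehat M_1,\dots,\widehat M_N$. The trajectory can be coupled so as to coincide, except with probability $3N\sqrt\delta$, with a Markov chain $(Y_i)$ such that $Y_i\sim\nu_i$ and
\[
\E\Big|\E[\phi(Y_i)\mid Y_{i-1}]-\int\phi\,d\nu_i\Big|\le4\delta\sqrt{\Var_{\nu_i}\phi}\qquad\text{for all }\phi .
\]
\end{lemma}
\begin{proof}
Given $Y_{i-1}\sim\nu_{i-1}$, draw $Y'\sim M_i(Y_{i-1},\cdot)$. Its law $\nu'$ satisfies $\|d\nu'/d\nu_i-1\|_{L^2(\nu_i)}\le2\delta$. Set $Y_i=Y'$ with probability $\min(1,\frac{d\nu_i}{d\nu'}(Y'))$, and otherwise draw $Y_i$ from the normalized measure $(\nu_i-\nu')_+$. For centered $\phi$, Cauchy--Schwarz bounds both $\E|M_i\phi(Y_{i-1})|$ and $\E|\phi(Y_i)-\phi(Y')|$ by $2\delta\|\phi\|_{L^2(\nu_i)}$. The correction is used with probability at most $\delta$, and replacing $M_i$ by $\widehat M_i$ costs at most $2\sqrt\delta$.
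\end{proof}

\section{The well-rounded case}\label{sec:round}
From now on
\[
L=C_0\log(2nR/(r\eps)),\qquad \ell=L^4,
\]
where $C_0$ is a large universal constant. We take $\delta=e^{-CL}$. All numbers of steps below are at most $e^{O(L)}$, so the errors in Lemma~\ref{lem:follow} are \emph{negligible}, meaning smaller than any prescribed power of $e^{-L}$. We argue with the exact chains $(Y_i)$.

Let $F$ be $f$ plus a nonnegative convex quadratic, written in some affine coordinates. Let $Z_F=\int e^{-F}$, let $\mu=e^{-F}/Z_F$, and let $X\sim\mu$. For $a,b>0$ define
\[
F_b(y)=\min_x\Big(F(x)+\frac b2|x-y|^2\Big),\qquad V_{a,b}(y)=F_b(y)+\frac a2|y|^2,\qquad Z_{a,b}=\int e^{-V_{a,b}},
\]
and $\nu_{a,b}=e^{-V_{a,b}}/Z_{a,b}$. If $P(y)$ is the minimizer above, then $\nabla F_b(y)=b(y-P(y))$. The potential $V_{a,b}$ is $a$-strongly convex and $(a+b)$-smooth, and a call to it costs $O(1)$ queries to $f$. The same is true after adding a further isotropic quadratic.

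Let $K_F=\{F\le12n\}$, and write $\|\cdot\|_A$ for the gauge of a convex set $A\ni0$. We say that $F$ is \emph{admissible} if
\[
F_{\ell^2}(0)\le nL^2\qquad\text{and}\qquad\E\|G\|_{K_F-x_0}\le\ell\ \text{ for some }x_0\in K_F .
\]
The algorithm does not need to know $x_0$. The \emph{level} of $b$ is $k=n\ell/\sqrt b$, and we write $b_k=(n\ell/k)^2$.

\subsection{The cost of smoothing}
\begin{lemma}\label{lem:dom}
Let $F$ be admissible, let $b$ have level $k$, and let $\tilde\mu$ be the density of $x_0+(1+4k/n)(X-x_0)+G/\sqrt b$. Then $e^{-F_b}\le2e^{52k}Z_F\,\tilde\mu$. Consequently
\begin{equation}\label{eq:sandwich}
-\frac a2\,\E|X|^2\le\log\frac{Z_{a,b}}{Z_F}\le1+52k .
\end{equation}
\end{lemma}
\begin{proof}
Let $h=b^{-1/2}$, $t=4\ell h=4k/n$ and $\tilde F(u)=F(x_0+\frac{u-x_0}{1+t})$. The symmetric set $S=\{z:x_0\pm z/(4\ell)\in K_F\}$ has Gaussian measure at least $1/2$. For $z\in S$ and any $x$, convexity and $F\ge0$ give $\tilde F(x+hz)\le F(x)+12nt$. By symmetry, $\P(G+v\in S)\ge e^{-|v|^2/2}/2$ for all $v$. Taking $x=P(y)$ and $v=(y-x)/h$, we get
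\[
\E\,e^{-\tilde F(y+hG)}\ge\tfrac12\,e^{-12nt}\,e^{-F_b(y)} .
\]
The left-hand side equals $(1+t)^nZ_F\,\tilde\mu(y)$. This proves the first claim and the upper bound. The lower bound follows from $F_b\le F$ and Jensen's inequality.
\end{proof}

\subsection{Annealing}
Let $g(a,b)=\log Z_{a,b}$, and define the effective dimension
\[
\D(a,b)=-a\,\partial_ag-b\,\partial_bg=\int\Big(\frac a2|y|^2+\frac1{2b}|\nabla F_b|^2\Big)\,d\nu_{a,b}.
\]
By Cauchy--Schwarz, $\int|\nabla V_{a,b}|^2d\nu_{a,b}\le2(a+b)\D$. So $\D$ plays the role of $k$ in Proposition~\ref{prop:sampler}. The potential is concave in $(a,b)$, so $g$ is convex in $(a,b)$, and $\D\le2(g(a/2,b/2)-g(a,b))$. This gives two bounds:
\begin{equation}\label{eq:D}
\D(a,b_k)\le C\big(1+k+a\,\E|X|^2\big),\qquad \D(a,b)\le2n+F_b(0).
\end{equation}
The first comes from \eqref{eq:sandwich}. For the second, write $V=V_{a,b}$. Since $F\ge0$ we have $V\le2V_{a/2,b/2}$, and $V(y/2)\le(V(y)+V(0))/2$ gives $\int e^{-V/2}\le2^ne^{V(0)/2}Z_{a,b}$.

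\begin{lemma}\label{lem:step}
Obtain $(a',b')$ from $(a,b)$ by multiplying one parameter by $1\pm\theta$, where $\theta\le1/2$. Let $U=V_{a,b}-V_{a',b'}$ and $\omega=3\theta^2\D(a,b)$. Then, with expectations under $\nu_{a,b}$,
\[
\Big\|\frac{d\nu_{a,b}}{d\nu_{a',b'}}\Big\|^2_{L^2(\nu_{a',b'})}\le e^\omega,\qquad\Var\,U\le e^\omega-1,\qquad0\le\log\frac{Z_{a',b'}}{Z_{a,b}}-\E U\le\omega .
\]
\end{lemma}
\begin{proof}
Let $u$ be the parameter that moves, and regard $g$ as a function of $u$. The potential is concave in $u$, so
\[
\log\big(\E e^U\,\E e^{-U}\big)\le g(u+\theta u)+g(u-\theta u)-2g(u).
\]
It is also jointly convex in $(y,1/u)$, so $\Gamma(v)=g(u/v)$ is concave by Pr\'ekopa's theorem. The right-hand side is therefore at most $2(\Gamma(\frac1{1-\theta^2})-\Gamma(1))\le\frac83\theta^2\Gamma'(1)\le\omega$. Now $\E e^U\,\E e^{-U}$ is the squared norm in the statement, and it is at least $1+\Var\,U$. The last claim follows from $\E e^U=Z_{a',b'}/Z_{a,b}$ and Jensen's inequality.
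\end{proof}

Every annealing path below starts at $b=\ell^2$ and $a=nL^2\ell^2/\delta$. There, let $\bar V$ be obtained from $V_{a,b}$ by linearizing $F_b$ at $0$. We have $0\le V_{a,b}-\bar V\le b|y|^2/2$ and $|\nabla F_b(0)|^2\le2bF_b(0)$, so the mean of $V_{a,b}-\bar V$ under the Gaussian measure proportional to $e^{-\bar V}$ is at most $\delta$. Hence we know $Z_{a,b}$ and can sample from $\nu_{a,b}$, up to negligible errors.

The path then consists of $O(L)$ \emph{legs}, in each of which one parameter changes by a factor at most $2$. Suppose that $\D\le\bar\D$ along a leg, with $\bar\D\ge1$. Taking $\theta=c\,\bar\D^{-1/2}$ in Lemma~\ref{lem:step} and using Lemma~\ref{lem:follow}, we carry a sample along the leg with
\begin{equation}\label{eq:leg}
\Ot\big(\bar\D^{3/4}\sqrt{1+b/a}\big)\ \text{ queries.}
\end{equation}

\subsection{Estimating the integral}
\begin{proposition}\label{prop:int}
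If $F$ is admissible and $\E|X|^2\le nL^3$, then $\Ot(n^{3/2}/\eps^2)$ queries suffice to estimate $Z_F$ to relative error $\eps/2$ with probability at least $9/10$.
\end{proposition}
\begin{proof}
Let $\rho=\sqrt n\,L^3$, so that $\P(|X|>\rho)\le\eps/10$ by (F1). First decrease $a$ to $n/\rho^2$, keeping $b=b_n=\ell^2$. Then visit the points $(k/\rho^2,b_k)$ for $k=n,n/2,\dots$, and stop when $1\le k<2$. By \eqref{eq:D}, we may take $\bar\D=\Ot(n)$ on the first part and $\bar\D=Ck$ near level $k$.

On each leg use steps of size $\theta=c\eps^2/(L\bar\D)$, with one sample $Y_i$ per step. The quantities $\omega$ of Lemma~\ref{lem:step} then add up to at most $c'\eps^2$, where $c'$ is as small as we like. We estimate the total change of $g$ by $\sum_iU_i(Y_i)$. Its bias is at most $c'\eps^2$. By Lemma~\ref{lem:follow}, it differs from its mean by a martingale of variance at most $2c'\eps^2$, plus a term that is negligible in $L^1$. So we learn the final $Z_{a,b}$ to relative error $\eps/10$ with probability $0.96$. The first part costs $\Ot(n^{5/4}/\eps^2)$ queries, and level $k$ costs
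\[
\Ot\Big(\frac k{\eps^2}\cdot k^{1/4}\cdot\frac nk\sqrt{\frac nk}\Big)=\Ot\Big(\frac{n^{3/2}}{k^{1/4}\eps^2}\Big).
\]
At the final parameters, the weight $e^{V_{a,b}-F}\mathbf 1\{|y|\le\rho\}$ is at most $e$. Its mean under $\nu_{a,b}$ is $\P(|X|\le\rho)Z_F/Z_{a,b}$, which is at least $c$ by \eqref{eq:sandwich}. The same martingale argument shows that $C/\eps^2$ further samples estimate this mean to relative error $\eps/10$ with probability $0.96$. Each of them costs $\Ot(n^{3/2})$ queries.
\end{proof}

\section{The general case}\label{sec:general}
We now construct coordinates in which Proposition~\ref{prop:int} applies. Throughout this section $a=1/(nL^3)$, and levels are taken among $n,n/2,n/4,\dots$ and are at least $1$. We say that a log-concave probability measure $\sigma$ \emph{controls} $\mu$ at level $j$ if
\begin{equation}\label{eq:control}
\mu(A)\le e^{500t^2j}\sigma(A)+e^{-tj}\qquad\text{for all }t\ge1\text{ and all Borel sets }A .
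\end{equation}
We say that $F$ is \emph{ready at level $k$} if it is admissible and
\begin{enumerate}
\item[(a)] $\P(|X|^2>k/a)\le e^{-3k}$;
\item[(b)] at each level $j\ge\min(n,2k)$, $\mu$ is controlled by a measure with covariance at most $(8n/j)I$.
\end{enumerate}
Until Subsection~\ref{sec:end} we assume that $F$ is ready at level $k$. We write $b=b_k$, $V=V_{a,b}$ and $\nu=\nu_{a,b}$. We let $Y\sim\nu$, with mean $m$ and covariance $\Sigma$.

\subsection{The spectrum of the envelope}
\begin{lemma}\label{lem:spec}
Let $\nu,\sigma$ be log-concave probability measures such that $\sigma$ has covariance at most $I$ and $\nu(A)\le e^p\sigma(A)+1/2$ for all $A$, where $p\ge0$. Then the $i$-th largest eigenvalue $\lambda_i$ of the covariance of $\nu$ is at most $C(1+p/i)^2$.
\end{lemma}
\begin{proof}
Project both measures on the span of the first $i$ eigenvectors. The hypothesis is preserved, and by (F3) the density of $\nu$ is now at most $(C/\sqrt{\lambda_i})^i$. Let $\varrho$ be the density of $\sigma$, and $\varrho_*$ its supremum. Gaussians maximize entropy for a given covariance, so $\varrho_*\ge(2\pi e)^{-i/2}$.

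Let $u=2(p+i+2)$ and $A=\{\varrho\ge e^{-u}\varrho_*\}$. Taking midpoints with the mode shows that $\int\sqrt{\varrho\varrho_*}\le2^i$. Hence $\sigma(A^c)\le2^ie^{-u/2}\le e^{-p-2}$, and so $\nu(A)\ge1/3$. Shrinking $A$ towards the mode by the factor $i/u$ gives a set on which $\varrho\ge e^{-i}\varrho_*$. So $A$ has volume at most $(Cu/i)^i$, and $1/3\le(Cu/(i\sqrt{\lambda_i}))^i$.
\end{proof}

\begin{lemma}\label{lem:profile}
The eigenvalues of $\Sigma$ satisfy $\lambda_i\le Cn(1/i+k/i^2)$. Consequently, for all $\lambda>0$,
\begin{equation}\label{eq:deff}
d(\lambda):=\tr\big(\Sigma(\Sigma+\lambda I)^{-1}\big)\le C\big(nL/\lambda+\sqrt{nk/\lambda}\big).
\end{equation}
\end{lemma}
\begin{proof}
Condition (a) gives $Z_{a,b}\ge e^{-k}Z_F$, so $\nu\le e^{54k}\tilde\mu$ by Lemma~\ref{lem:dom}. Let $\sigma$ control $\mu$ at a level $j$ as in (b). Let $\tilde\sigma$ be obtained from $\sigma$ by the same dilation and convolution that turn $\mu$ into $\tilde\mu$. It is log-concave with covariance at most $(Cn/j)I$. By \eqref{eq:control} with $t=55$, we have $\nu(A)\le e^{Cj}\tilde\sigma(A)+1/2$ for all $A$. Lemma~\ref{lem:spec} gives $\lambda_i\le C(1+j/i)^2n/j$. Take $j=\min(n,2k)$ if $i\le2k$, and $j\in(i/2,i]$ otherwise. Summing $\min(1,\lambda_i/\lambda)$ over $i$ gives \eqref{eq:deff}.
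\end{proof}

\subsection{Estimating a covariance at two time scales}
Let $s^2=n/\sqrt k$, and let $O=Y+sG$ be a noisy observation of $Y$. Given $O$, the law of $Y$ is $s^{-2}$-strongly log-concave, so it is cheaper to sample than $\nu$. The next lemma will show that few values of $O$ are needed. Set
\[
\lambda=\frac n{kL},\qquad\xi=(\Sigma+\lambda I)^{-1/2}(Y-m).
\]

\begin{lemma}\label{lem:cond}
Except with negligible probability, $\|\E[\xi\xi^{\mathsf T}\mid O]\|=\Ot(k^{3/4})$.
\end{lemma}
\begin{proof}
Let $p$ be the density of $O$, let $\gamma_s$ be the density of $sG$, and let $\iota=\log(\gamma_s(O-Y)/p(O))$. We first bound $\iota$. Let $p_0$ be the density of $N(m,\Sigma+s^2I)$. Let $\zeta=(\Sigma+s^2I)^{-1/2}(Y-m)$ and $A=s(\Sigma+s^2I)^{-1/2}$, so that $\|A\|\le1$. Then
\[
\iota\le\tfrac12\log\det(I+\Sigma/s^2)+\tfrac12|\zeta|^2+\ip{A\zeta}{G}+\log\frac{p_0(O)}{p(O)} .
\]
By Lemma~\ref{lem:profile}, $\E|\zeta|^2=d(s^2)\le CLk^{3/4}$, and the first term is at most $CL\,d(s^2)$. Also $\E[p_0(O)/p(O)]=1$. So by (F1) there is an integer $N$ with $\log N=\Ot(k^{3/4})$ such that $\P(\iota>\log N)\le\delta$.

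Let $u(O)$ be a top unit eigenvector of $\E[\xi\xi^{\mathsf T}\mid O]$. Let $u_1,\dots,u_N$ be independent copies of $u(O)$, independent of $Y$. Fix $t>0$, and let $\tau=\P(|\ip{\xi}{u_1}|>t\mid Y)$. On the event $\{\iota\le\log N\}$, the conditional density of $O$ given $Y$ is at most $Np$. Therefore
\[
\P(|\ip{\xi}{u(O)}|>t)\le\delta+\E\min(1,N\tau)\le\delta+2\,\P\big(\max_l|\ip{\xi}{u_l}|>t\big).
\]
The vector $\xi$ is centered and log-concave with covariance at most $I$. By (F4), given the $u_l$, the last maximum has mean at most $CL\sqrt{\log2N}$. By (F1), the right-hand side is at most $2\delta$ for some $t=\Ot(k^{3/8})$. So, except with probability $20\delta$ over $O$, we have $\P(|\ip{\xi}{u(O)}|>t\mid O)\le1/10$. The conditional law is log-concave, so (F1) then gives $\E[\ip{\xi}{u(O)}^2\mid O]\le Ct^2$.
\end{proof}

\begin{proposition}\label{prop:cov}
With $\Ot(n^{3/2})$ queries one can produce, up to negligible failure probability, a sample $Y_1\sim\nu$ and a matrix $\widehat\Sigma\succeq0$ such that
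\[
\tfrac12\Sigma-\tfrac\lambda2I\preceq\widehat\Sigma\preceq\tfrac32\Sigma+\tfrac\lambda2I .
\]
\end{proposition}
\begin{proof}
We first reach $\nu$ by annealing. With the second parameter equal to $b_n$, decrease the first one to $a$. Then increase the second parameter to $b_k$. By (a) and (F1), $a\,\E|X|^2\le Ck$. So by \eqref{eq:D} and \eqref{eq:leg}, the first part costs $\Ot(n^{5/4})$, and a leg at level $j\ge k$ costs $\Ot(j^{3/4}\cdot n^{3/2}/j)$.

Next run the chain of Proposition~\ref{prop:sampler} for $\nu$, to get $Y_1,\dots,Y_{N_1}$ with $N_1=\Ot(k^{3/4})$. Since $\D(a,b)\le Ck$, each step costs $\Ot(k^{1/4}n^{3/2}/k)$. For each $i$ draw $O_i=Y_i+sG_i$. Starting from $Y_i$, run $N_2=\Ot(k^{1/4})$ steps of the chain for the potential $V+|\cdot-O_i|^2/(2s^2)$, and call the resulting points $Y_{i,l}$. Under the corresponding measure, the mean squared gradient of this potential is $\E[\Delta V\mid O_i]+n/s^2$. By Lemma~\ref{lem:lap}, this is $\Ot(kb)$ except with negligible probability. So each such step costs $\Ot(k^{1/4}s\sqrt b)=\Ot(n^{3/2}/k)$. The total cost is $\Ot(n^{3/2})$. We let $\widehat\Sigma$ be the empirical covariance of the points $Y_{i,l}$.

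Let $\bar\xi=(\xi,1)\in\R^{n+1}$, and view $\Phi=\bar\xi\bar\xi^{\mathsf T}$ as a function of $Y$. Its mean has norm at most $1$. By \eqref{eq:deff} and (F1), $\|\Phi\|\le\rho_1=\Ot(k)$ except with negligible probability. Replace $\Phi$ by $0$ when this fails, and let $S(O)=\E[\Phi\mid O]$. By Lemma~\ref{lem:cond}, $\|S(O)\|\le\rho_2=\Ot(k^{3/4})$ except with negligible probability, and we truncate $S$ in the same way. These truncations change the means by negligible amounts, and with overwhelming probability they do not affect our samples. Choose $N_1\ge CL\rho_2$ and $N_1N_2\ge CL\rho_1$.

We apply (F7) twice. By the contraction property in Proposition~\ref{prop:sampler}, the conditional mean of $S(O_i)$ given the past is negligibly far from $\E\Phi$. So the average of the $S(O_i)$ is within $1/10$ of $\E\Phi$. Now reveal all the pairs $(Y_i,O_i)$. Given $O_i$, each local chain starts at stationarity, so the conditional mean of $\Phi(Y_{i,l})$ given the past is negligibly far from $S(O_i)$. So the average of the $\Phi(Y_{i,l})$ is within $1/4$ of $\E\bar\xi\bar\xi^{\mathsf T}$. Thus the empirical mean of $\xi$ has norm at most $1/4$, and its empirical covariance is within $1/4+1/16$ of the true one. This gives the claim.
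\end{proof}

\subsection{Changing coordinates}
A \emph{round} at level $k$ consists in running Proposition~\ref{prop:cov} and passing to the coordinates
\[
x\mapsto E^{-1/2}(x-Y_1),\qquad E=I+\frac kn\widehat\Sigma .
\]

\begin{proposition}\label{prop:round}
Let $F$ be ready at level $k$, and let $\ell_0=\E\|G\|_{K_F-x_0}$. With probability at least $1-1/(20L)$, the following hold in the new coordinates.
\begin{enumerate}
\item[(i)] $F_{\ell^2}(0)\le nL^2$, and $\E\|G\|_{K_F-x_0'}\le(1+2/L)\ell_0+CL^2$ for some $x_0'\in K_F$.
\item[(ii)] $\mu$ is controlled at level $k$ by a measure with covariance at most $(2n/k)I$, and \eqref{eq:control} holds with $54$ in place of $500$.
\item[(iii)] $\P(|X|^2>CnkL^2)\le e^{-3k}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We compute in the old coordinates and write $|x|_E=|E^{-1/2}x|$. Proposition~\ref{prop:cov} gives
\begin{equation}\label{eq:E}
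E\succeq I,\qquad\frac12\Big(I+\frac kn\Sigma\Big)\preceq E\preceq\Big(1+\frac1{2L}\Big)I+\frac32\Sigma .
\end{equation}

(i) We have $\inf F\le n$, so $\E F(X)\le2n$ by (F6). Together with (a), this yields a point at which $F\le4n$ and $|x|^2\le k/a$. Using (F6) again, $\E V(Y)\le6n$. Since $E\succeq I$ and $b\ge\ell^2$, the new value of $F_{\ell^2}(0)$ is at most $V(Y_1)$. This is at most $nL^2$ except with probability $6/L^2$.

Write $Y=P(Y)+N$ with $N=\nabla F_b(Y)/b$, and let $\bar m=\E P(Y)$. Since $F(P(Y))\le V(Y)$, we have $F(\bar m)\le6n$. By convexity, $\|P(Y)-\bar m\|_{K_F-\bar m}\le\max(1,F(P(Y))/(6n))$, which has mean at most $2$.

To handle $N$, consider $\Psi(u)=\log\int e^{-F_b(y-u)-a|y|^2/2}\,dy$, which is concave by Pr\'ekopa's theorem. Since $F_b$ is $b$-smooth,
\[
\log\E e^{\ip{u}{\nabla F_b(Y)}}\le\Psi(u)-\Psi(0)+\frac b2|u|^2\le\ip{u}{\E\nabla F_b(Y)}+\frac b2|u|^2 .
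\]
So (F5) gives $\E\|N-\E N\|_{K_F-x_0}\le C\ell_0/\sqrt b\le C$.

Let $x_0'=(1-1/L)x_0+\bar m/L$, and let $\|\cdot\|$ be the gauge of $K_F-x_0'$. This set contains both $(1-1/L)(K_F-x_0)$ and $(K_F-\bar m)/L$. Hence $\E\|Y-m\|\le2L+C$, and $\E\|\Sigma^{1/2}G\|\le CL^2$ by (F4). The mean gauge of a centered Gaussian vector is monotone in its covariance, so \eqref{eq:E} gives
\[
\E\|E^{1/2}G\|\le\frac{\sqrt{1+1/(2L)}}{1-1/L}\,\ell_0+CL^2\le(1+2/L)\ell_0+CL^2 .
\]

(ii) The controlling measure is $\nu$. Its new covariance is at most $(2n/k)I$ by \eqref{eq:E}. By (a) and (F1), $\P(|X|^2>t^2k/a)\le e^{-tk}$ for $t\ge1$. If $|x|^2\le t^2k/a$, then $F_b\le F$ and \eqref{eq:sandwich} give
\[
\mu(x)\le e^{a|x|^2/2}\,\frac{Z_{a,b}}{Z_F}\,\nu(x)\le e^{54t^2k}\,\nu(x).
\]

(iii) By \eqref{eq:E} and \eqref{eq:deff}, $\tr(E^{-1}\Sigma)\le\frac{2n}k\,d(n/k)\le CnL$. The same bound and Markov's inequality give $|Y_1-m|_E^2\le CnL^2$ except with probability $1/(100L)$. By (F2), the set $\{|y-m|_E>C(\sqrt{nL}+\sqrt{nk})\}$ has $\nu$-measure at most $e^{-868k}$. By (ii) with $t=4$, its $\mu$-measure is at most $2e^{-4k}\le e^{-3k}$.
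\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:end}
We may assume that $r=1$. In the original coordinates, let
\[
F^{(j)}(x)=f(x)+\frac{n|x|^2}{2\cdot4^j},\qquad j=0,\dots,J,
\]
where $J$ is the least integer with $4^J\ge4nR^2/\eps$. Then $(1-\eps/8)Z\le Z_{F^{(J)}}\le Z$. The algorithm performs one round at level $n$ for each of $F^{(0)},\dots,F^{(J)}$. It then performs one round for $F^{(J)}$ at each of the levels $n/2,n/4,\dots$, ending with the level in $[1,2)$. There are at most $L$ rounds, so with probability at least $19/20$ the conclusion of Proposition~\ref{prop:round} holds in all of them. We must check that each round starts from a function that is ready.

\smallskip\noindent\emph{The first round.} Use the coordinates $\sqrt n\,x$, in which $F^{(0)}=f+|x|^2/2$. This is at most $3n/2$ on $\sqrt nB$, so it is admissible with $\ell_0\le1$, and $Z_F\ge e^{-Cn}$. Together with $F\ge|x|^2/2$, this gives (a). The measure $\mu$ has covariance at most $I$ and controls itself, which gives (b).

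\smallskip\noindent\emph{Admissibility.} Passing from $F^{(j)}$ to $F^{(j+1)}$ decreases the function, so it only helps. By (i), after at most $L$ rounds we still have $\ell_0\le e^2(1+CL^3)\le\ell$.

\smallskip\noindent\emph{From $F^{(j)}$ to $F^{(j+1)}$.} Let $\mu$ and $\mu'$ be the two measures, and let $o$ be the original origin. Since $f(o)\le n$, we have $F^{(j)}(\frac{x+o}2)\le F^{(j+1)}(x)+n/2$. Also $Z_{F^{(j+1)}}\ge Z_{F^{(j)}}$. Therefore
\begin{equation}\label{eq:dil}
\mu'\le e^{2n}\,\mathrm{Law}(2X-o),\qquad X\sim\mu .
\end{equation}
Apply the map $x\mapsto2x-o$ to the controlling measure of (ii), and use (ii) with $t+2$ in place of $t$. This shows that $\mu'$ is controlled at level $n$ by a measure with covariance at most $8I$, which is (b).

For (a), let $u=CnL$ be the radius in (iii). We have $\mu(\frac12(o+uB))\ge2^{-n}e^{-n/2}\mu(uB)>e^{-3n}$. So this set meets $uB$, and $|o|\le3u$. By (F1), $\P(|X|>5u)\le e^{-5n}$. Then \eqref{eq:dil} gives $\mu'(|x|>13u)\le e^{-3n}$, and $(13u)^2\le n/a$ because $L$ is large.

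\smallskip\noindent\emph{From level $k$ to level $k/2$.} Condition (a) follows from (iii), since $CnkL^2\le k/(2a)$. Condition (b) follows from (ii) at level $k$. At the higher levels it persists, because $E\succeq I$ and so a round can only decrease covariances.

\smallskip
After the last round $F^{(J)}$ is admissible, and $\E|X|^2\le nL^3$ by (iii) and (F1). The rounds have used $\Ot(n^{3/2})$ queries in all. Proposition~\ref{prop:int} now estimates the integral of $e^{-F^{(J)}}$ in the final coordinates with $\Ot(n^{3/2}/\eps^2)$ queries. Multiplying by the known Jacobian of the change of coordinates, we obtain $Z$ to relative error $\eps$ with probability at least $3/4$. \qed

\end{document}
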